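# Sampled Predictions Give an Optimal Query Policy for Stochastic Hypergraph Orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hypergraph orientation under explorable stochastic uncertainty. Vertex weights are drawn independently from known distributions and can be queried at a cost, and we must identify a vertex of minimum weight in every hyperedge. Bampis et al. showed that the best competitive ratio lies between $4/3$ and $1.618$, and that the approach behind their algorithms cannot beat $3/2$. We close this gap with a $4/3$-competitive algorithm for all hypergraphs and arbitrary query costs. It samples a prediction of the weights and follows the framework of Erlebach, de Lima, Megow and Schlöter for untrusted predictions. Given an oracle for vertex cover, ratio $4/3+\varepsilon$ is achievable in polynomial time. Without one, beating ratio $2$ in polynomial time is as hard as beating factor $2$ for vertex cover.

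## 1 Introduction

Input data are often known only up to an interval, and exact values can be obtained at a price. The model of *explorable uncertainty* [11] asks how to solve a problem with queries of small total cost. Since some instances require querying everything, an algorithm is compared with the cheapest set of queries that would have sufficed.

A basic task in this model is to find the minimum in each of several overlapping sets. It is known as *hypergraph orientation*, and it includes sorting. When an adversary chooses the weights, the best deterministic competitive ratio is $2$ [1, 11]. Bampis, Dürr, Erlebach, de Lima, Megow and Schlöter [1] asked how much is gained if the weights are drawn independently from known distributions. They proved a lower bound of $4/3$ and an upper bound of $1.618+\varepsilon$. They matched the lower bound for bipartite graphs and for a single hyperedge with uniform costs.

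All their algorithms query a vertex cover non-adaptively and then make only unavoidable queries. They showed that such algorithms cannot beat $3/2$, even on a single hyperedge. The optimal ratio was left open.

We approach this question through *untrusted predictions*. Erlebach, de Lima, Megow and Schlöter [7] consider adversarial weights together with a predicted value for each weight. Their framework first queries elements that would be unavoidable if the prediction were right, recomputing these elements as true values arrive. It then queries a minimum vertex cover. Our observation is that this procedure works well on a *random* prediction. If the prediction is sampled from the weight distribution, then it still has that distribution after the first phase, even though it now agrees with the queried values.

**Main results.** We show that the optimal competitive ratio of stochastic hypergraph orientation is exactly $4/3$, for arbitrary query costs (Theorem 3.1). With an oracle for minimum-cost vertex cover, we obtain ratio $4/3+\varepsilon$ in polynomial time (Theorem 3.2).

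The oracle cannot simply be dropped. A polynomial-time algorithm with any constant ratio below $2$ would yield a randomized approximation for vertex cover with a factor below $2$ (Theorem 3.3). Previously, only NP-hardness [7] and APX-hardness [1] of the offline problem were known.

Proofs omitted from the main text appear in the appendix.

**Further related work.** Chaplick et al. [3] introduced stochastic sorting and minimum finding. They computed an optimal policy for sorting one set, whose competitive ratio is noted as unknown in [8]. Our theorem and the lower bound of [1] show that it is $4/3$ for arbitrary costs. Stochastic uncertainty has also been studied for set selection [14] and for spanning trees with binary weights [6]. In the adversarial setting, randomization is known to help for sorting [9] and minimum spanning trees [13].

Acting optimally on a sampled instance goes back to Thompson [17]. Derakhshan, Durvasula and Haghtalab [4] combine a sampled optimal vertex cover with a threshold on inclusion probabilities to obtain a $3/2$-approximation for stochastic vertex cover; see also [5]. We use sampled covers in the same spirit. Their analysis allows correlations, under which $3/2$ is a lower bound for our problem [9], so we must also exploit independence.

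## 2 Definitions, mandatory vertices, and lower bounds

**Problem definitions.** We are given a hypergraph on a set $V$ of $n$ vertices. Each vertex $v$ has a query cost $c_v>0$ and an interval $I_v$ containing its weight $w_v$. The interval is either open, $I_v=(L_v,U_v)$, or *trivial*, in which case $L_v=U_v=w_v$. The weights are independent, with known distributions. Querying $v$ replaces $I_v$ by $\{w_v\}$.

A hyperedge $F$ is *solved* if some $v\in F$ satisfies $U_v\le L_u$ for all $u\in F\setminus\{v\}$. A set of queries is *feasible* if it solves every hyperedge, and $\mathrm{OPT}$ is the minimum cost of a feasible set. A vertex is *mandatory* if every feasible set contains it. These notions depend on $w$.

**Competitive analysis.** An algorithm queries adaptively until its queries are feasible. It is *$\rho$-competitive* if its expected cost is at most $\rho\,\mathbb E[\mathrm{OPT}]$ on every instance.

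**Theorem 2.1 ([1]).** *No algorithm has competitive ratio below $4/3$, even for graphs with unit costs and with unlimited running time.*

**Preprocessing.** A member of a hyperedge is *leftmost* if it has the smallest lower limit. The standard *preprocessing* [1, 7] repeats one step while possible: if a leftmost member of an unsolved hyperedge contains the interval of another member, query it.

It then deletes all solved hyperedges. From each remaining hyperedge, with leftmost member $l$, it removes the members $u$ with $L_u\ge U_l$. Finally it deletes isolated vertices. We call the result *reduced*.

**Lemma 2.2.** *Preprocessing queries only mandatory vertices, and its deletions do not affect feasibility. In a reduced instance, every hyperedge $F$ has a unique leftmost member $l$, and $L_l<L_u<U_l<U_u$ for all $u\in F\setminus\{l\}$.*

For a reduced instance, let $G$ be the graph that joins the leftmost member of each hyperedge to all other members. Write $u\prec v$ if $L_u<L_v$. If $uv$ is an edge with $u\prec v$, we call $v$ a *right neighbor* of $u$ and $u$ a *left neighbor* of $v$. In this case $L_v<U_u$.

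**Definition 2.3 (flags).** A right neighbor $z$ of $v$ *flags* $v$ if $w_z<U_v$. A left neighbor $z$ of $v$ *flags* $v$ if some hyperedge $F\ni v$ has leftmost member $z$ and satisfies $w_u>L_v$ for all $u\in F$ with $u\prec v$.

The next lemma restates the characterization of mandatory vertices from [7] in the form that we need.

**Lemma 2.4.** *Consider a reduced instance with mandatory set $M(w)$.*

*(a) A vertex is in $M(w)$ if and only if some neighbor flags it.*

*(b) If $z$ flags $v$ and we query $z$, then the subsequent preprocessing queries $v$.*

*(c) If we query a vertex cover of $G$, then the subsequent preprocessing solves the instance.*

*(d) A set is feasible if and only if it is a vertex cover of $G$ that contains $M(w)$.*

Being flagged from the left is an increasing event in the weights of vertices $u\prec v$. Being flagged from the right is a decreasing event in the weights of vertices $u\succ v$. In particular, *whether $v\in M(w)$ does not depend on $w_v$.*

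Let $S(w)$ be the union of $M(w)$ and a minimum-cost vertex cover of $G-M(w)$, with ties broken in a fixed way. By (d), $S(w)$ is an optimal query set. Define

$$p_v=\Pr[v\in S(w)],\quad q_v=1-p_v,\quad m_v=\Pr[v\in M(w)],\quad f(z,v)=\Pr[z\text{ flags }v].$$

Then $m_v\le p_v$ and $m_v\le\sum_z f(z,v)$. The values $q_v$ on any clique of $G$ sum to at most $1$.

## 3 Overview of Techniques

**The general framework.** Our algorithm chooses between two kinds of moves.

- PREDICT samples a prediction, runs the two phases of the framework of [7], and solves the instance.
- PROBE$(z)$ queries the single vertex $z$ and preprocesses. This reveals every vertex flagged by $z$ as mandatory.

We show that some move always has an expected cost of at most $4/3$ times the expected decrease in the optimum. This gives our main result.

**Theorem 3.1.** *There is a $4/3$-competitive algorithm for stochastic hypergraph orientation with arbitrary query costs.*

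PREDICT alone does not suffice. It queries some vertices, which we call *poor*, more than $4/3$ times as often as the optimum does. Other vertices have a surplus. We spend this surplus on probes, and the probes pay for the poor vertices that they reveal. The main task is to show that a poor vertex has neighbors with enough surplus.

**Negative correlation.** In a bipartite graph, the two ends of an edge are mandatory independently of each other. In a hypergraph these events can be mutually exclusive. Consider a hyperedge $\{l,y,x\}$ with intervals $(0,4)$, $(1,5)$, $(2,6)$ and with $w_l=3$, $w_x=5$. If $w_y=1.5$, then $l$ is mandatory and $x$ is not. If $w_y=4.5$, the opposite holds.

The adaptive first phase of PREDICT handles this effect. We prove that negative correlation along an edge is compensated by a saving at its right end. The only exception is a triangle of $G$, and there the middle vertex supplies the missing surplus.

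**Running time.** The only computationally hard step is finding vertex covers.

**Theorem 3.2.** *Given samples from the distributions and an oracle for minimum-cost vertex cover in subgraphs of $G$, ratio $4/3+\varepsilon$ is achievable in time polynomial in the input size and $1/\varepsilon$.*

**Theorem 3.3.** *Suppose that some polynomial-time algorithm is $(2-\delta)$-competitive on graphs with unit costs, for a constant $\delta>0$. Then minimum vertex cover has a randomized polynomial-time algorithm with expected approximation factor $2-\delta/2$.*

Approximating vertex cover within a constant below $2$ is NP-hard under the Unique Games Conjecture [12], and a recent preprint [16] removes this assumption. Ratio $2$ is achievable in polynomial time [1]. Under this hardness, $2$ is therefore the optimal polynomial-time ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

## 4 The hypergraph orientation problem

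Throughout this section, $G$, $M$, $S$ and all probabilities refer to a fixed unsolved reduced instance.

### 4.1 Following a sampled prediction

**Algorithm 1: PREDICT**

1. Draw an independent copy $w'$ of $w$ and set $\bar w\leftarrow w'$.
2. For each vertex $v$ in order of non-decreasing $L_v$: if $v\in M(\bar w)$, query $v$ and set $\bar w_v\leftarrow w_v$.
3. Query the remaining vertices of $S(\bar w)$.
4. Preprocess.

The test in Step 2 asks whether $v$ is *prediction mandatory* in the sense of [7]. By Lemma 2.4(c), PREDICT solves the instance.

From now on, $\bar w$ is the final prediction. Let $\tilde w$ collect the unused values: $\tilde w_v=w'_v$ if $v$ is queried in Step 2, and $\tilde w_v=w_v$ otherwise.

**Lemma 4.1.** *The vectors $\bar w$ and $\tilde w$ are independent, and each is distributed as $w$. If PREDICT queries a vertex $v\notin S(\bar w)$, then one of the following holds.*

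*(i) Under $\tilde w$, a right neighbor flags $v$.*

*(ii) Some hyperedge $F\ni v$ with leftmost member $l\ne v$ satisfies $\tilde w_l>L_v$ and $\min\{\bar w_u,\tilde w_u\}>L_v$ for all $u\in F$ with $l\prec u\prec v$.*

*In both cases $v\in M(\tilde w)$.*

*Proof.* Start with the pair of vectors $(w',w)$. The iteration for $v$ swaps their $v$-coordinates if a certain event occurs, and this event is determined by the other coordinates. Given the other coordinates, the two $v$-coordinates are independent and identically distributed. So each iteration preserves the joint distribution, and the final pair is $(\bar w,\tilde w)$.

Now let $v\notin S(\bar w)$ be queried, and suppose that (i) fails. Since $v\notin M(\bar w)$, both values $w_z,w'_z$ of every right neighbor $z$ are at least $U_v$. The coordinates of the vertices $u\prec v$ are already final when Step 2 reaches $v$. Hence $v$ is not queried in Step 2.

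So $v$ is queried in Step 4 and lies in $M(w)$. It must be flagged from the left under $w$, through a hyperedge $F$ with leftmost member $l$. Let $F'=\{u\in F: l\prec u\prec v\}$. Then $w_u>L_v$ for all $u\in F'\cup\{l\}$.

Suppose that Step 2 queries $l$. By induction along the order, it queries every $u\in F'$: all members of $F$ preceding $u$ then have predicted value equal to their true value, which exceeds $L_v>L_u$. But then $v\in M(\bar w)$, a contradiction.

Thus Step 2 skips $l$, and $\tilde w_l=w_l>L_v$. At that moment no right neighbor flagged $l$ under the prediction, so $w'_u\ge U_l>L_v$ for all $u\in F'$. Both values of each $u\in F'$ therefore exceed $L_v$, which is (ii). ∎

Let $e_v$ be the probability that PREDICT queries $v$ although $v\notin S(\bar w)$. Lemma 4.1 shows that $v$ is queried with probability $p_v+e_v$, and that

$$e_v\le m_vq_v.\tag{1}$$

### 4.2 Choosing a move

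The *excess* of a move is its expected cost minus $4/3$ times the expected decrease in the optimum of the remaining instance. Define

$$\sigma_v=p_v-3e_v,\qquad s_v=4q_v-1,$$

$$\Phi_0=-\sum_v c_v\sigma_v,\qquad \Phi_z=c_zs_z-\sum_v c_vf(z,v).$$

**Lemma 4.2.** *The excess of PREDICT is $\Phi_0/3$. The excess of PROBE$(z)$ is at most $\Phi_z/3$.*

*Proof.* PREDICT has expected cost $\sum_v c_v(p_v+e_v)$ and decreases the optimum by $\sum_v c_vp_v$ in expectation.

For PROBE$(z)$, let $A\subseteq M(w)$ be the set queried by the preprocessing. The set $S(w)\setminus(A\cup\{z\})$ is feasible afterwards. Hence three times the excess is at most $c_z(3-4p_z)-\mathbb E[c(A)]$. By Lemma 2.4(b), $A$ contains every vertex flagged by $z$. ∎

Our algorithm preprocesses once and then repeatedly executes the move with the smallest value $\Phi$, recomputing all quantities for the current instance.

**Lemma 4.3.** *Either $\Phi_0\le0$, or $\Phi_z\le0$ for some vertex $z$.*

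*Proof of Theorem 3.1.* Conditioned on the queries so far, the unqueried weights are still independent. So Lemma 4.3 applies in every round, and every move has non-positive excess. The same holds for the initial preprocessing, which queries only mandatory vertices. There are at most $n$ rounds, and the decreases in the optimum sum to $\mathrm{OPT}$. ∎

It remains to prove Lemma 4.3. If $q_z\le1/4$ for some $z$, then $\Phi_z\le0$. We therefore assume that $q_v>1/4$ for all $v$. Every vertex has a neighbor, so also $q_v<3/4$.

Call $v$ *poor* if $\sigma_v<0$. Its *demand* is $d_v=-\sigma_v/m_v$ if it is poor, and $d_v=0$ otherwise. Define the *rate*

$$r_v=\max\big(\{0,\ \sigma_v/s_v\}\cup\{d_x: x\text{ is a right neighbor of }v\}\big).$$

We will show that every vertex satisfies

$$r_vs_v-\sigma_v\le\sum_z r_zf(z,v).\tag{2}$$

Multiplying by $c_v$ and summing gives $\Phi_0+\sum_z r_z\Phi_z\le0$, which proves Lemma 4.3.

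Write $q_v=1/3+\eta_v$, so that $\eta_v>-1/12$. By (1) and $m_v\le p_v$,

$$\sigma_v\ge p_v-3m_vq_v\ge-3\eta_vp_v.\tag{3}$$

This has two consequences.

- If $v$ is poor, then $\eta_v>0$, $-\sigma_v\le2\eta_v$ and $d_v\le3\eta_v$.
- If $\eta_v\le0$, then $r_v\ge3|\eta_v|\,p_v/s_v$. Hence

$$r_v\ge-6\eta_v\ \text{ for all }v,\qquad r_v\ge-\tfrac{33}{4}\eta_v\ \text{ if }q_v\le\tfrac5{16}.\tag{4}$$

### 4.3 Handling clean edges

An edge $lx$ with $l\prec x$ is *clean* if $l$ and $x$ have no common neighbor $y$ with $l\prec y\prec x$. The next lemma trades negative correlation against a saving at $x$. Its case $\nu=m_x$ is what independence would give.

**Lemma 4.4.** *For every clean edge $lx$ with $l\prec x$, there is a $\nu\in[0,m_x]$ such that*

$$q_l+q_x\le1-m_l\nu\qquad\text{and}\qquad e_x\le m_xq_x-m_l(m_x-\nu)(1-\nu).$$

*Proof.* Put $a=m_x$ and $b=m_l$. Let $Y$ be the set of right neighbors $y$ of $l$ with $y\prec x$. Let $B$ be the event that some $y\in Y$ flags $l$, and let $\beta=\Pr[B]\le b$. Define $\nu_0=\Pr[x\in S\mid B]$, with $\nu_0=a$ if $\beta=0$, and put $\lambda=\beta\max\{a-\nu_0,0\}$.

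If $\lambda=0$, set $\nu=a$. Otherwise set $\nu=a-\lambda/b$, which lies in $[\nu_0,a]$. In both cases $\lambda=b(a-\nu)$.

*First inequality.* Condition on the complement $\bar B$. This is a product event, so the weights remain independent. On $\bar B$, the events $l\in M$ and $x\in M$ are both increasing in the weights of vertices $u\prec x$ and decreasing in all other weights. Harris' inequality [10] states that increasing events of independent variables are positively correlated. After reflecting the second group of weights, it applies to these two events.

On $\bar B$, every $y\in Y$ has $w_y\ge U_l>L_x$, so $\Pr[x\in M\mid\bar B]\ge a$. On $B$, the vertex $l$ is mandatory. Therefore

$$\Pr[l,x\in S]\ge\beta\nu_0+(b-\beta)a\ge ab-\lambda=b\nu.$$

Since $S$ covers the edge $lx$, the left-hand side equals $1-q_l-q_x$.

*Second inequality.* For values $\omega$ of the weights in $Y$, let $\pi(\omega)=\Pr[x\in S\mid w_Y=\omega]$. Let $w^*$ agree with $\bar w$ on $Y$ and with $\tilde w$ elsewhere.

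Both alternatives in Lemma 4.1 imply $x\in M(w^*)$. Alternative (i) does not involve $Y$. In alternative (ii), the leftmost member of $F$ is a neighbor of $x$ and so lies outside $Y$, because $lx$ is clean. For the other relevant members, both values exceed $L_x$.

Given $\bar w$, the probability that one of the alternatives holds is thus at most $\min\{a,\pi(\bar w_Y)\}$. Writing $\varphi(\pi)=(1-\pi)\max\{a-\pi,0\}$, we get

$$e_x\le aq_x-\mathbb E[\varphi(\pi(w_Y))].$$

The function $\varphi$ is non-negative and convex on $[0,1]$. Jensen's inequality on the event $B$ bounds the expectation from below by $\beta\varphi(\nu_0)\ge\lambda(1-\nu)$. ∎

The following consequences are elementary and are proved in Appendix B.

**Lemma 4.5.** *Let $lx$ be a clean edge with $l\prec x$.*

*(a) If $x$ is poor, then $\sigma_l\ge d_xs_l$.*

*(b) If $l$ is poor, then $\sigma_x\ge d_ls_x$.*

*(c) If $l$ is poor, then $\sigma_x\ge(1-2q_x)^2-\eta_l$.*

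### 4.4 Handling triangles

Call $y$ a *middle vertex for $v$* if $G$ contains a triangle $v\prec y\prec x$.

**Lemma 4.6.** *If $y$ is a middle vertex for $v$, then $f(y,v)>1/4$.*

*Proof.* Let $v\prec y\prec x$ be a triangle, and let $z$ be a right neighbor of $y$ with smallest lower limit. Then $L_z\le L_x<U_v$. By the choice of $z$, the vertex $y$ flags $z$ whenever $w_y>L_z$. Hence $\Pr[w_y\ge U_v]\le m_z<3/4$. ∎

**Lemma 4.7.** *Let $v$ be poor, let $v\prec y\prec x$ be a triangle, and put $\varepsilon=-\eta_y$. If $\varepsilon>0$ and $\eta_x>-\varepsilon$, then some middle vertex for $v$ has rate at least $8\varepsilon$.*

*Proof.* If $\varepsilon\ge1/48$, then $q_y\le5/16$, and $y$ has this property by (4).

Otherwise $8\varepsilon<1/6$ and $q_x>5/16$. Among all triangles $v\prec y'\prec x'$ with $q_{x'}>5/16$, choose one with smallest $L_{y'}$. If $q_{y'}\le5/16$, then (4) gives $r_{y'}\ge11/64>1/6$.

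If $q_{y'}>5/16$, then the edge $vy'$ is clean by the choice of the triangle. Moreover, $q_{y'}\le1-q_v-q_{x'}\le17/48-\eta_v$. By Lemma 4.5(c),

$$\sigma_{y'}\ge\left(\tfrac7{24}+2\eta_v\right)^2-\eta_v\ge\tfrac{49}{576}.$$

Since $s_{y'}\le5/12$, we obtain $r_{y'}\ge49/240>1/6$. ∎

*Proof of (2).* Let $D=r_vs_v-\sigma_v$. We may assume $D>0$. Then either $r_v=d_x>0$ for a right neighbor $x$, or $r_v=0$ and $v$ is poor.

**Case 1: $r_v=d_x>0$.** By Lemma 4.5(a), the edge $vx$ is not clean, so there is a triangle $v\prec y\prec x$. Put $\varepsilon=-\eta_y$. Then $\eta_v+\eta_x\le\varepsilon<1/12$ and $\eta_x>0$. Also

$$r_vs_v\le3\eta_xs_v=\eta_x(1+12\eta_v).$$

Suppose first that $v$ is not poor. If $\eta_v\le0$, then (3) gives $D\le\eta_x+2\eta_v\le\varepsilon$. If $\eta_v>0$, then $\eta_x<1/12$ and $D\le\eta_x(1+12\eta_v)\le\eta_x+\eta_v\le\varepsilon$. In both cases, (4) and Lemma 4.6 give $r_yf(y,v)\ge\frac32\varepsilon\ge D$.

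If $v$ is poor, then $0<\eta_v<1/12$ and $D\le2\eta_x+2\eta_v\le2\varepsilon$. By Lemmas 4.7 and 4.6, some middle vertex contributes at least $2\varepsilon$ to the right-hand side of (2).

**Case 2: $r_v=0$ and $v$ is poor.** Let $x$ be a neighbor of $v$ with smallest rate $\rho$. If $\rho\ge d_v$, then $\sum_z r_zf(z,v)\ge\rho m_v\ge D$.

So assume $\rho<d_v\le3\eta_v$. By the definition of the rates, $x$ is a right neighbor. By Lemma 4.5(b), the edge $vx$ is not clean. Choose a triangle $v\prec y\prec x$ and put $\varepsilon=-\eta_y\ge\eta_v+\eta_x$.

By (4), $-\eta_x\le\rho/6<\eta_v/2$. Hence $\varepsilon>0$ and $\eta_x>-\varepsilon$. Lemma 4.7 gives a middle vertex $y^*$ with $r_{y^*}\ge8\varepsilon$, and so

$$\sum_z r_zf(z,v)\ge\rho m_v+\tfrac14(r_{y^*}-\rho)\ge\rho\left(m_v-\tfrac14\right)+2\varepsilon.$$

Finally, (3) and $m_v\le p_v=2/3-\eta_v$ give

$$\begin{aligned}
D-\rho\left(m_v-\tfrac14\right)&\le m_v(3q_v-\rho)-p_v+\tfrac\rho4\\
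&\le2\eta_v-\tfrac{5}{12}\rho-\eta_v(3\eta_v-\rho)\\
&\le2\eta_v-\tfrac\rho3\le2(\eta_v+\eta_x)\le2\varepsilon.
\end{aligned}$$

This proves (2), and with it Lemma 4.3 and Theorem 3.1. ∎

## Final remarks

A framework designed for untrusted predictions turns out to be optimal in the stochastic model, once the prediction is sampled and combined with single probes. Our analysis uses that the graph $G$ never gains edges. For minimum spanning trees, queries can change the corresponding graph [7], and we do not know whether ratio $4/3$ is attainable there. It would also be interesting to find an explicit deterministic rule with ratio $4/3$. Such a policy exists, since we can fix the random choices of our algorithm for each instance.

## A Appendix for the Preliminaries (Section 2)

*Proof of Lemma 2.2.* A trivial leftmost member solves its hyperedge. So let $F$ be unsolved, with a non-trivial leftmost member $l$. Every other member has weight greater than $L_l$. Hence, as long as $l$ is unqueried, only $l$ can certify that $F$ is solved. This is impossible if $I_l$ contains the interval of another member, so $l$ is then mandatory.

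Once no such containment remains, a member $u\ne l$ with $L_u<U_l$ is non-trivial and has $U_u>U_l$. It also has $L_u>L_l$, since otherwise it would be leftmost and contain $I_l$.

A member $u$ with $L_u\ge U_l$ is never the minimum. Any vertex that certifies the remaining members has upper limit at most $U_l\le L_u$. So removing $u$ does not affect feasibility. ∎

*Proof of Lemma 2.4.* (a) Suppose that only $v$ is unqueried. A hyperedge $F\ni v$ is unsolved exactly if $\min_{u\in F\setminus\{v\}}w_u\in I_v$. If $v$ is leftmost, the minimum always exceeds $L_v$, so the condition says that some $w_u<U_v$. Otherwise the minimum is always below $U_v$, so the condition says that $w_u>L_v$ for all members $u\prec v$.

For the other parts, make arbitrary queries and then preprocess. Let $F$ be a hyperedge whose leftmost member was $l$. We claim two facts.

1. If $l$ is queried, then $F$ is solved. Otherwise $F$ has a non-trivial leftmost member $u$, and $L_u<w_l<U_l<U_u$. Preprocessing would have queried $u$.
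2. If $l$ is unqueried, then every queried member has weight at least $U_l$. Otherwise preprocessing would have queried $l$.

For (b), use the second fact if $z$ is a right neighbor. If $z$ is a left neighbor, the first fact shows that the flagging hyperedge is solved, and by the proof of (a) this requires querying $v$.

For (c), a vertex cover contains $l$ or all other members of $F$. In both cases the two facts show that $F$ is solved.

For (d), a hyperedge remains unsolved if its leftmost member and another member are both unqueried. So every feasible set is a vertex cover, and it contains $M(w)$ by definition. Conversely, after querying such a cover, preprocessing has nothing left to query, and (c) applies. ∎

## B Appendix for Clean Edges (Section 4.3)

We prove Lemma 4.5. Let $a=m_x$ and $b=m_l$, and let $\nu$ be as in Lemma 4.4.

**Part (a).** Put $t=q_l$, $s=4t-1$, $p=p_x$, $h=t+b\nu$ and $N=3b\nu(1-\nu)$. We have $b\le1-t<3/4$ and $h\le p$. Also $h-N=t-b\nu(2-3\nu)\ge t-b/3\ge0$.

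By Lemma 4.4,

$$-\sigma_x\le3a(1-h)-3b(a-\nu)(1-\nu)-p=3a(1-t-b)-(p-N).$$

Since $a\le p$ and $N\le h\le p$, we have $(p-N)/a\ge1-N/h$. Thus $d_x\le2-3t-3b+N/h$. Together with $\sigma_l\ge1-t-3bt$, this gives

$$\sigma_l-sd_x\ge3W-sN/h,\qquad W=(1-2t)^2+b(3t-1).$$

It suffices to show $Wh\ge sb\nu(1-\nu)$.

If $t\ge1/3$, put $g=h-\nu$. Expanding verifies the identity

$$Wh-sb\nu(1-\nu)=\left(\tfrac12-t-\tfrac{bg}2\right)^2+s\left(h-\tfrac12-\tfrac{bg}2\right)^2+bg^2(s-bt).$$

All terms are non-negative, because $s\ge t$.

If $t\le1/3$, then $b\le1-t$ gives $W\ge t^2$. From $\nu(1-\nu)(4t+b)\le h$ we get

$$\frac{b\nu(1-\nu)}h\le\frac b{4t+b}\le\frac{1-t}{1+3t}.$$

The claim follows from $t^2(1+3t)-s(1-t)=(3t-1)(t^2+2t-1)\ge0$.

**Part (b).** Now put $t=q_x$, $s=4t-1\in(0,2)$ and $p=p_l$. Then $\nu\le a\le1-t$ and $t+b\nu\le p$, and

$$\sigma_x\ge1-t-3at+3b(a-\nu)(1-\nu).\tag{5}$$

Let $C=\max\{0,\ t-b(1-\nu)\}$. Then $p\ge b+C$, so (3) gives

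$$d_l\le3(1-p)-p/b\le2-3b-(3+1/b)C.$$

The right-hand side of (5) equals $1-t-3\nu t-3(a-\nu)(t-b(1-\nu))$. This is at least $(1-t)(1-3C)-3\nu(t-C)$. Since $0\le t-C\le b(1-\nu)$, we have $\nu\le1-(t-C)/b$. Substituting and expanding yields

$$b(\sigma_x-sd_l)\ge3Z^2+3C^2-CK,$$

where, with $\tau=\frac12-t$ and $\kappa=\frac12-b$,

$$Z=\sqrt{t^2-sb(1-b)}=\sqrt{\tau^2+s\kappa^2},\qquad K=1+2t+3b-15bt.$$

It suffices to show $K\le6Z$, since the bound is then at least $3(Z-C)^2$.

If $t\le1/3$, then $\tau\ge s/2$. As $Z\le t$, we have $s\kappa^2=(Z-\tau)(Z+\tau)\le(Z-\tau)/2$. So $6Z\ge6\tau+12s\kappa^2$. Using $K=\tau(\frac92+3\kappa)+s(\frac92\kappa-\frac14)$, we obtain

$$6Z-K\ge3b\tau+s\left(12\kappa^2-\tfrac92\kappa+\tfrac14\right)\ge s(12\kappa^2-6\kappa+1)\ge0.$$

If $t\ge1/3$, then $s\ge1/3$ and

$$K=4\tau+(3s+1)\kappa-\tfrac b4(3s-1)\le4\tau+(3s+1)\kappa.$$

For $s\le1$ we have $3s+1\le4\sqrt s$, so $K\le4\sqrt2\,Z$ by Cauchy–Schwarz. For $s\ge1$ we have $\tau\le0$, so $K\le4s|\kappa|\le4\sqrt2\,Z$.

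**Part (c).** Keep the notation of (b) and put $\eta=\eta_l>0$. Using $1-\nu\ge t$ in (5),

$$\sigma_x\ge1-t-3t\big(a(1-b)+b\nu\big)\ge1-t-3t\big((1-t)(1-b)+p-t\big).$$

Since $l$ is poor, $b>p/(3q_l)=\frac1{1+3\eta}-\frac13\ge\frac23-3\eta$. With $p=\frac23-\eta$, this gives

$$\sigma_x\ge(1-2t)^2-3t(2-3t)\eta\ge(1-2t)^2-\eta.\qquad∎$$

## C Appendix for the Running Time (Section 3)

*Proof of Theorem 3.2.* Assume $\varepsilon\le1$ and $n\ge2$, and let $\gamma=\varepsilon/(18n)$. In each round, let $\Omega$ be the expected optimum of the current instance, $c(V)$ its total cost, and $c_{\min}\le\Omega$ its smallest cost.

Estimate all $p_v$, $e_v$ and $f(z,v)$ within $\gamma$ by simulation, with total failure probability at most $\gamma c_{\min}/c(V)$. By Hoeffding's inequality, polynomially many samples suffice. The first fact in the proof of Lemma 2.4 shows that surviving hyperedges keep their leftmost member. So the oracle is called only on subgraphs of the initial graph $G$.

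Suppose that the estimates are accurate. If some estimate of $p_z$ is at least $3/4$, execute PROBE$(z)$. Then $\Phi_z\le4\gamma c_z\le8\gamma\Omega$.

Otherwise all $p_v\le4/5$. Hence all $p_v\ge1/5$ and $c(V)\le5\Omega$. Each value $\Phi$ is estimated within $5\gamma c(V)$. By Lemma 4.3, the move with the smallest estimate has $\Phi\le50\gamma\Omega$.

If the estimates fail, the excess is at most $c(V)$. So each round has expected excess at most $18\gamma\Omega$. The optimum never increases and there are at most $n$ rounds, so the total excess is at most $\varepsilon\,\mathbb E[\mathrm{OPT}]$. ∎

## D Hardness of Beating Ratio 2

Call a graph *realizable* if its vertices have points $L_v<x_v<U_v$ such that every edge can be written as $uv$ with $x_u<L_v<U_u<x_v$. If the weights are close to the points $x_v$, then no vertex is mandatory, and the feasible sets are exactly the vertex covers.

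The graphs and weights in the next lemma are those of Burling [2] and Walczak [19]. What we add is that they are realizable.

**Lemma D.1.** *For every $k\ge1$, there is a realizable graph $B$ whose independent sets have size at most $2|B|/(k+1)$.*

*Proof.* A *window* is an open interval $P$ together with a set $N(P)$ of vertices $v$ satisfying $P\subseteq(x_v,U_v)$. A vertex set *hits* $P$ if it meets $N(P)$.

Inside any given interval, we construct a realizable graph with rational vertex masses of total $(k+1)/2$, and windows with rational masses $\mu$ of total $1$. The invariant is that the mass of an independent set is at most the mass of the windows it hits. For $k=1$, take one vertex $v$ and the window $(x_v,U_v)$ with set $\{v\}$.

For the step, start with an outer structure of order $k$. In the left half of each outer window $P$, place an inner structure of order $k$. For each window $Q$ of this inner structure, add a vertex $v$ adjacent to $N(Q)$. Choose $L_v\in Q$, and choose $x_v<U_v$ in the right half of $P$. The new edges are realized.

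The pair $(P,Q)$ gives two new windows, each of mass $\mu(P)\mu(Q)/2$. One is $Q$ with set $N(P)\cup N(Q)$. The other is $(x_v,U_v)$ with set $N(P)\cup\{v\}$. Halve the outer vertex masses, multiply the inner ones by $\mu(P)/2$, and give $v$ mass $\mu(P)\mu(Q)/2$. The total vertex mass grows by $1/2$.

Let $I$ be independent. For an outer window $P$, let $g_P$ be the total mass of inner windows $Q$ such that $I$ hits $Q$ or contains the vertex added for $Q$. These two cases exclude each other. By induction, the mass of $I$ is at most

$$\sum_P\tfrac12\mu(P)\big(\mathbf 1[I\text{ hits }P]+g_P\big).$$

If $I$ hits $P$, it hits all new windows derived from $P$, which have total mass $\mu(P)$. Otherwise it hits such windows of total mass $\mu(P)g_P/2$. The invariant follows.

Finally, replace each vertex by identical non-adjacent copies, in number proportional to its mass. ∎

*Proof of Theorem 3.3.* Let $\Gamma$ be a graph with $n\ge1$ vertices and vertex cover number $\mathrm{vc}$. By the Nemhauser–Trotter reduction [15], we may assume $n\le2\,\mathrm{vc}$. Take $B$ from Lemma D.1 with $k+1\ge16/\delta$.

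Form the product graph on the $N=n|B|$ pairs $(g,h)$, where two pairs are adjacent if they are adjacent in both coordinates. It is realizable, by giving $(g,h)$ the points of $h$. It has a vertex cover of size $\mathrm{vc}\cdot|B|$.

Let each weight be uniform on its whole interval with probability $1/N^2$, and otherwise uniform on a sufficiently small neighborhood of $x_h$. Then $\mathbb E[\mathrm{OPT}]\le\mathrm{vc}\cdot|B|+1$. Simulating the algorithm yields a vertex cover $Q$ of the product, with expected size at most $(2-\delta)(\mathrm{vc}\cdot|B|+1)$.

We decode $Q$ by a splitting argument familiar from the study of graph products [18]. Let $I_h=\{g:(g,h)\notin Q\}$. Let $A_h$ be the set of vertices of $I_h$ with no neighbor in $I_h$. Each $A_h$ is independent in $\Gamma$.

For fixed $g$, the set $\{h:g\in I_h\setminus A_h\}$ is independent in $B$. Indeed, if it contained adjacent vertices $h,h'$, then $g$ would have a neighbor $g'\in I_h$, and $Q$ would miss the edge between $(g',h)$ and $(g,h')$. Hence

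$$\sum_h|A_h|\ge N-|Q|-\frac{2N}{k+1}.$$

The complement of the largest $A_h$ is therefore a vertex cover of $\Gamma$ of size at most $|Q|/|B|+2n/(k+1)$. Since $|B|\ge(k+1)/2$, its expected size is at most $\big(2-\delta+\frac8{k+1}\big)\mathrm{vc}\le(2-\delta/2)\,\mathrm{vc}$. ∎
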